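\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Id}{\mathrm I}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Decoding Angles and Reliable Rate in Correlated Block Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is sent over a fixed number of correlated fading blocks, and its
error probability must fall exponentially in the number of receive
antennas. Xu and Zhao found the optimal rate when the ratio of block
length to array size is large or infinite, and the leading loss at a
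finite ratio. We give a simpler proof of these results with the same
hypotheses, threshold and remainder. The decoder measures one angle in
each block. A Chernoff bound for the angles can be averaged over the
fading in closed form, leaving a convex function of one real variable
per block. This function gives the coding bound and the converse at
finite and infinite ratios together. No large-deviation principle or
implicit function theorem is needed. The Gaussian dispersion appears as
the second term in the expansion of a logarithm.
\end{abstract}

\section{Introduction}
A codeword can be lost because the channel fades or because the noise is
unusually harmful. One way to count both events is to bound the error at
each fade and then look for the fade that contributes most. For a
decoder that compares directions, however, the two events have the same
effect: they widen the angle between what was sent and what was
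received. It is easier to bound the distribution of these angles
directly.

We study the channel of Xu and Zhao \cite{XZ}, which has \(d\) receive
branches and \(K\) correlated blocks of length \(L\). The error exponent
per branch must be at least \(r\). Their main result determines the
optimal rate when \(\lambda=\lim L/d\) is large, and has three parts.
Above an explicit threshold, a system of matching equations gives the
exact rate. At \(\lambda=\infty\) the rate is the value \(R_\infty(r)\)
of a game between powers and covariances. At finite \(\lambda\) it is
strictly smaller, with a loss of order \(1/\lambda\) whose coefficient
is explicit. We prove the three parts in full as
Theorems~\ref{thm:exact}, \ref{thm:long} and \ref{thm:loss}. The
positive-rate boundary and the equal-power criteria of \cite{XZ} are
separate results and are not treated here.

The proof uses one function, the Chernoff exponent \eqref{eq:H} of the
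event that every angle exceeds a prescribed value. The matching
equations for the covariance and the noise become the stationarity
conditions of a convex minimization in \(K\) real variables. The
function is explicit and smooth in \(1/\lambda\) down to zero. One
coding argument and one converse therefore cover finite and infinite
ratios, and the rate loss is found by evaluating the function at a
single point.

\subsection{Related work}
Outage as a limit on coding over slow fading goes back to Ozarow, Shamai
and Wyner \cite{Ozarow}. Karadimitrakis, Moustakas and Couillet
\cite{Kara} weigh a rare fade against the conditional Gallager exponent
in large arrays. The proof in \cite{XZ}, the only earlier proof of these
theorems that we know, follows a similar plan. It uses Cram\'er's
theorem for matrices, a large-deviation bound for integrals, Gallager's
bound for two truncated Gaussian ensembles, and separate converses for
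finite and infinite ratios. Its threshold comes from a maximization over
input tilts placed around a minimization over matrices. Its expansion
follows the matched solution by the implicit function theorem, uniformly
over allocations. None of these steps is needed below.

Several ideas of \cite{XZ} are kept and proved again where they occur.
They are the sorting of codewords by block energy, the eigenvalue bound
and continuity argument behind the threshold, the use of quadratic
growth to control a moving optimizer, and the expansion of a determinant
in principal minors to obtain convexity. The last belongs to a
fixed-power minimization that Xu and Zhao trace to their companion paper
\cite{XZpaths}. For their symmetric numerical examples they also note
that the matched cost reduces to a log-determinant minus a logarithm
\cite[Sec.~VI-A]{XZ}. That expression is a special value of
\eqref{eq:H}. Here it is derived as a probability bound, valid away from
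the matched point, and is the starting point of the proof.

The analysis of spherical codes through angles is due to Shannon
\cite{Shannon}. Lomnitz and Feder \cite{LF} use the negative logarithm
of the squared sine as an empirical mutual information, and Yang et al.\
\cite{Yang} use an angle test on quasi-static fading channels. Our
decoder is the scalar case of one that Elkayam and Feder \cite{EF} prove
universal for products of spheres. We do not need their theorem. We
raise the union bound to a fractional power as Gallager does
\cite[Ch.~5]{Gallager}. The converse is the auxiliary-channel method of
Haroutunian \cite{Har} and Omura \cite{Omura}. As in \cite{XZ}, its
amplitudes and noise variances are those of the Gaussian sphere-packing
channel \cite{Nak}.

\section{Channel and fading cost}\label{sec:model}
Fix \(K\ge1\), \(\rho>0\), \(r>0\) and a Hermitian \(K\times K\) matrix
\(C\succ0\) with unit diagonal. The branches have independent fading
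vectors \(h_1,\ldots,h_d\sim\CN(0,C)\), known only to the receiver. When
\(x_j\in\mathbb C^L\) is sent in block \(j\), branch \(i\) observes
\(\sqrt{\rho/d}\,h_{ij}x_j\) in independent \(\CN(0,\Id_L)\) noise.
Maximum-ratio combining loses nothing and gives
\[
 y_j=\sqrt{\rho A_j}\,x_j+N_j,\qquad
 A_j=\frac1d\sum_{i=1}^d|h_{ij}|^2,\qquad N_j\sim\CN(0,\Id_L).
\]
A code has \(M\) equally likely codewords, each with
\(\sum_j\|x_j\|^2\le KL\). Its error probability \(P_e\) is averaged
over message, fading and noise. Given lengths \(L=L_d\), call \(R\)
achievable if some sequence of codes has
\begin{equation}
 \liminf_{d\to\infty}\frac{\log M}{KL}\ge R,\qquad
 \liminf_{d\to\infty}\frac{-\log P_e}{d}\ge r.            \label{eq:op}
\end{equation}
Logarithms are natural. The supremum of the achievable rates is
\(\mathcal C_{(L_d)}(r)\). Let
\(\Pc=\{p\in[0,\infty)^K:\sum_jp_j=K\}\). A code obeys the \emph{block
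limits} \(p\in\Pc\) if \(\|x_j\|^2\le Lp_j\) for all codewords and
blocks. Throughout, \(L_d/d\to\lambda\in(0,\infty]\) and
\(\epsilon=1/\lambda\).

Put \(f(y)=y-1-\log y\). The relative entropy of \(\CN(0,X)\) with
respect to \(\CN(0,C)\) is
\[
 J_C(X)=\tr(C^{-1}X)-\log\det(C^{-1}X)-K,
\]
the sum of \(f\) over the eigenvalues of \(C^{-1}X\). Let
\(\Ec_r=\{X\succ0:J_C(X)\le r\}\), and define \(a_r\in(0,1)\) by
\(f(a_r)=r\). Every \(X\in\Ec_r\) satisfies \(X\succeq a_rC\), so
\(X_{jj}\ge a_r\).

For \(t\in[0,\infty)^K\) write
\[
 \ell(t)=\log\det(\Id+C\diag t),\qquad
 X_t=(C^{-1}+\diag t)^{-1}\preceq C.
\]
Then \(\partial_j\ell=(X_t)_{jj}\le1\), and Gaussian integration gives
\(\mathbb E\exp(-d\sum_jt_jA_j)=e^{-d\ell(t)}\). Expanding the
definition of \(J_{X_t}\) shows that, for \(Y\succ0\),
\begin{equation}
 J_C(Y)+\sum_jt_jY_{jj}=\ell(t)+J_{X_t}(Y).               \label{eq:tilt}
\end{equation}

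\section{Exact rate from the decoding angles}\label{sec:exact}
\begin{theorem}[Exact rate; {\cite[Th.~IV.2]{XZ}} with its threshold]
\label{thm:exact}
Let \(\lambda<\infty\) and \(p\in\Pc\). Given \(\Gamma>0\) and
\(X\succ0\), put \(s=1/(K\lambda\Gamma)\) and \(g_j=\rho p_jX_{jj}\),
and define \(\xi_j>0\) and \(w_j\) by
\begin{equation}
 g_j\xi_j^2+(1+s-g_j)\xi_j-1=0,\qquad w_j=(1+s)\xi_j.     \label{eq:m1}
\end{equation}
If \(s\le1\) and
\begin{align}
 X^{-1}&=C^{-1}+\frac1{K\Gamma}
   \diag\!\left(\frac{\rho p_j\xi_j}{1+g_j\xi_j}\right),  \label{eq:m2}\\
 r&=J_C(X)+\lambda\sum_j[f(w_j)+g_j(1-\xi_j)^2],          \label{eq:m3}
\end{align}
then the optimal rate under the block limits \(p\) is
\[
 G_\lambda(p)=\frac1K\sum_j\log(1+g_j\xi_j^2/w_j).
\]
Let \(c(g)=2-1/\xi-\log(2\xi)\), where \(\xi\) is the root in
\eqref{eq:m1} for gain \(g\) and \(s=1\). If
\begin{equation}
 \lambda>r/c(\rho a_r),                                   \label{eq:thr}
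\end{equation}
then such a solution exists for every \(p\), and
\(\mathcal C_{(L_d)}(r)=\max_{p\in\Pc}G_\lambda(p)\).
\end{theorem}

The proof occupies this section. We allow \(\lambda=\infty\) in it, so
that the later sections need no new coding bound.

\subsection{Finding the adverse angles}
Combine an allocation \(p\in\Pc\) and a Chernoff parameter \(\sigma>0\)
into the vector \(q=\sigma p\). Thus \(\sigma\) is the mean of the
coordinates of \(q\). Put \(u=\epsilon\sigma\), and call \(q\)
\emph{admissible} if \(u\le1/2\). For \(z\in[0,\infty)^K\), with mean
\(\bar z\), set
\begin{gather*}
 \beta_j=e^{-z_j},\qquad t_j=\rho q_j\beta_j,\qquad
 X=X_t,\qquad g_j=\rho p_jX_{jj},\\
 \xi_j=1-u\beta_j,\qquad w_j=\frac{\xi_j}{1-u},\qquad
 \Gamma=\frac{1-u}{K\sigma}.
\end{gather*}
We will see that the letters shared with the theorem have the same
meaning. The number \(\beta_j\) stands for the squared sine of the angle
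in block \(j\). Define
\begin{align}
 H_\epsilon(q,z)&=\ell(t)-\sum_j\int_{\beta_j}^1
       \frac{\sigma\,\mathrm db}{1-\epsilon\sigma b},     \label{eq:H}\\
 \Phi(q,z)&=\bar z+\Gamma\,[H_\epsilon(q,z)-r].           \label{eq:Phi}
\end{align}
The \(j\)th integral is \(\lambda\log w_j\) if \(\epsilon>0\) and
\(\sigma(1-\beta_j)\) if \(\epsilon=0\).

\begin{lemma}\label{lem:min}
For admissible \(q\), the function \(\Phi(q,\cdot)\) has positive
definite Hessian and a unique minimizer \(z(q)\). This minimizer lies in
\(Z=[0,\log(1+\rho K)]^K\), is continuous in \(q\), and is the only
solution of
\begin{equation}
 e^{z_j}=1+g_j\xi_j^2/w_j,\qquad 1\le j\le K.             \label{eq:stat}
\end{equation}
\end{lemma}
\begin{proof}
We have \(e^{\ell(t)}=\sum_B\det C_{BB}\prod_{j\in B}t_j\), summed over
all sets \(B\) of blocks. This is a nonnegative combination of
exponentials of linear forms in \(z\), so \(\ell(t)\) is convex in
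\(z\). The negative of the \(j\)th integral has first derivative
\(-\sigma\beta_j/\xi_j\) and second derivative
\(\sigma\beta_j/\xi_j^2>0\) in \(z_j\). Hence the Hessian is positive
definite, and
\[
 K\frac{\partial\Phi}{\partial z_j}
 =1-(1-u)\beta_j\Bigl(g_j+\frac1{\xi_j}\Bigr)
 =\frac{\beta_j}{\xi_j}\Bigl(e^{z_j}-1-\frac{g_j\xi_j^2}{w_j}\Bigr).
\]
Since \(0\le g_j\xi_j^2/w_j\le g_j\le\rho K\), this derivative is
nonpositive at \(z_j=0\) and positive for \(z_j>\log(1+\rho K)\). The
minimum is therefore attained in \(Z\), at a point where the gradient
vanishes. Uniqueness and compactness of \(Z\) give continuity.
\end{proof}

Write \(\varphi(q)=\Phi(q,z(q))\) and \(D(q)=H_\epsilon(q,z(q))\). Call
an admissible \(q\) \emph{matched} if \(D(q)=r\). In that case
\(\varphi(q)\) is the mean of \(z(q)\).

\subsection{When the exponent meets the target}
Equation \eqref{eq:stat} has the two equivalent forms
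\begin{equation}
 \frac{1-\beta_j}{1-u}=g_j\beta_j\xi_j,\qquad
 \frac{\xi_j}{1+g_j\xi_j}=(1-u)\beta_j.                   \label{eq:forms}
\end{equation}
Suppose \(\epsilon>0\), so that \(s=1/(K\lambda\Gamma)=u/(1-u)\in(0,1]\).
Multiplied by \(u\), the first form reads \(w_j-1=g_j\xi_j(1-\xi_j)\),
which is \eqref{eq:m1}. The second turns \eqref{eq:m2} into \(X=X_t\).
Conversely, take a solution of \eqref{eq:m1} and \eqref{eq:m2} with
\(s\le1\), and put \(u=s/(1+s)\), \(\sigma=\lambda u\) and
\(\beta_j=(1-\xi_j)/u\). The polynomial in \eqref{eq:m1} is nonpositive
at \(1-u\) and positive at \(1\), so \(0<\beta_j\le1\). The same steps
in reverse give \(z=z(q)\).

At \(z(q)\) we thus have
\[
 t_jX_{jj}=\sigma g_j\beta_j=\lambda g_j(1-\xi_j)
          =\lambda[w_j-1+g_j(1-\xi_j)^2].
\]
By \eqref{eq:tilt} with \(Y=X\),
\begin{equation}
 D(q)=J_C(X)+\lambda\sum_j[f(w_j)+g_j(1-\xi_j)^2].        \label{eq:D}
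\end{equation}
The solutions in Theorem~\ref{thm:exact} therefore correspond exactly to
the matched multiples \(q\) of \(p\), and \(\varphi(q)=G_\lambda(p)\) by
\eqref{eq:stat}. If \(\epsilon=0\), then \(\xi_j=w_j=1\) and
\eqref{eq:forms} gives \(t_jX_{jj}=\sigma(1-\beta_j)\). In that case
\eqref{eq:D} holds with the sum omitted.

\begin{lemma}\label{lem:exist}
Assume \eqref{eq:thr}, with \(\lambda=\infty\) allowed. Every
\(p\in\Pc\) has a matched multiple. The matched vectors form a compact
set on which \(r/(\rho K)\le\sigma<\sigma_r\), where
\(\sigma_r=K[1+1/(\rho a_r)]\).
\end{lemma}
\begin{proof}
First, \(D(q)\le\ell(t)\le\sum_jt_j\le\rho K\sigma\). Now suppose that
\(D(q)\le r\). By \eqref{eq:D}, \(X\in\Ec_r\), so a block with
\(p_j\ge1\) has \(g_j\ge\rho a_r\). Since \(\beta_j\ge1/(1+g_j)\),
\[
 \frac{\sigma g_j}{1+g_j}\le\sum_it_iX_{ii}=K-\tr(C^{-1}X)<K,
\]
and hence \(\sigma<\sigma_r\). Also \(u\ne1/2\). Indeed, at \(u=1/2\)
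we have \(g_j=1/(1-\xi_j)-1/\xi_j\), and the \(j\)th bracket in
\eqref{eq:D} is \(2-1/\xi_j-\log(2\xi_j)=c(g_j)\). Both expressions
increase from zero as \(\xi_j\) runs through \([1/2,1)\), which would
give \(D(q)\ge\lambda c(\rho a_r)>r\).

Thus \(D(\sigma p)\) is below \(r\) for \(\sigma<r/(\rho K)\) and above
\(r\) at \(\sigma=\min(\sigma_r,\lambda/2)\). Continuity of \(D\) gives
existence and compactness.
\end{proof}

\subsection{A coding bound that uses only angles}
\begin{proposition}\label{prop:ach}
For admissible \(q=\sigma p\), the rate \(\varphi(q)\) is achievable
under the block limits \(p\).
\end{proposition}
\begin{proof}
We may assume \(R=\varphi(q)>0\). Take \(M=\lceil e^{KLR}\rceil\). For
each message and each block, including a block of zero power, draw an
independent uniform unit vector \(\omega_j\in\mathbb C^L\) and send
\(\sqrt{Lp_j}\,\omega_j\). The decoder chooses a message that maximizes
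\(\sum_jI_j\), where
\[
 I_j=-\log\bigl(1-|\omega_j^*y_j|^2/\|y_j\|^2\bigr).
\]

Consider first the transmitted message. In this paragraph evaluate
\(u,\xi_j,w_j\) with \(d/L\) in place of \(\epsilon\); then \(0<u<1\)
for large \(d\). Put \(U=|\omega_j^*y_j|^2\) and \(W=\|y_j\|^2-U\). Given
the fading, \(\omega_j^*y_j\sim\CN(\sqrt{L\rho p_jA_j},1)\), and \(W\) is
an independent sum of \(L-1\) unit exponentials. The event
\(I_j\le z_j\) is \((1-\beta_j)W-\beta_jU\ge0\). Chernoff's bound with
multiplier \(u/\xi_j\) bounds its conditional probability by
\[
 \mathbb E\bigl[e^{(1-1/w_j)W-(1/\xi_j-1)U}\bigm|A_j\bigr]
 =w_j^{L-1}\xi_j\,e^{-(1-\xi_j)L\rho p_jA_j}
 \le w_j^L\,e^{-dt_jA_j}.
\]
Multiply over the blocks and average over the fading to obtain
\begin{equation}
 \Pr\{I_j\le z_j\text{ for all }j\}\le e^{-dH_{d/L}(q,z)}.
                                                          \label{eq:cdf}
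\end{equation}

For any other message, given the outputs, the scores \(I_j'\) are
independent with \(\Pr\{I_j'>a\}=e^{-(L-1)a}\). This is the
\(\mathrm{Beta}(L-1,1)\) law of the squared sine of a uniform complex
direction. Hence \(\mathbb E e^{(L-2)I_j'}=L-1\). By Markov's inequality
and the union bound, the error probability given the transmitted
directions and the outputs is at most \(ML^Ke^{-(L-2)\sum_jI_j}\).

An upper bound on a probability remains valid when raised to a power in
\((0,1]\). Use the power \(n/(L-2)\), where
\(n=\min\{L-2,d/(K\Gamma)\}\). Admissibility gives
\(1/(K\Gamma)\le\lambda\), so \(n/d\to1/(K\Gamma)\). Since
\(e^{-nI_j}=n\int_{I_j}^\infty e^{-nz_j}\,\mathrm dz_j\), the error
averaged over codebooks satisfies
\begin{equation}
 \mathbb E P_e\le e^{nKR+o(d)}\int_{[0,\infty)^K}e^{-nK\bar z}\,
   \Pr\{I_j\le z_j\text{ for all }j\}\,\mathrm dz.        \label{eq:union}
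\end{equation}
Now \(H_{d/L}(q,z)\to H_\epsilon(q,z)\) uniformly in \(z\), and
\(H_\epsilon(q,z)\ge r+(R-\bar z)/\Gamma\) by the definition of \(R\).
Raise the bound \eqref{eq:cdf} to the power \((n-1)K\Gamma/d\), which is
below one and tends to one. The probability in \eqref{eq:union} is then
at most \(\exp[-dr-(n-1)K(R-\bar z)+o(d)]\), uniformly in \(z\). As
\(\int e^{-K\bar z}\,\mathrm dz=1\), we get
\(\mathbb EP_e\le e^{-dr+o(d)}\). Some codebook does at least this well.
\end{proof}

\subsection{A converse that keeps the fading Gaussian}
\begin{proposition}\label{prop:conv}
Let \(q=\sigma p\) be matched. Suppose that codes with
\(\|x_j\|^2\le L(p_j+o(1))\), uniformly over codewords, satisfy
\eqref{eq:op} along a subsequence of \(d\). Then \(R\le\varphi(q)\).
\end{proposition}
\begin{proof}
Take \(z=z(q)\), suppose \(R>\bar z\), and fix a small \(\tau>0\) with
\(R>\bar z+2\tau\). Let \(P\) be the joint law of message, fading and
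outputs. Under a second law \(P'\), draw the \(h_i\) independently from
\(\CN(0,(1+\tau)X)\) and let
\[
 y_j=\xi_j\sqrt{\rho A_j}\,x_j+N_j',\qquad N_j'\sim\CN(0,w_j\Id_L).
\]
The chain rule for relative entropy gives
\[
 \KL(P'\|P)\le dJ_C((1+\tau)X)
   +L\sum_j\bigl[f(w_j)+(1+\tau)(g_j+o(1))(1-\xi_j)^2\bigr].
\]
The sum is identically zero when \(\epsilon=0\). Otherwise
\(\lambda g_j(1-\xi_j)^2=(1-\xi_j)t_jX_{jj}\). By \eqref{eq:tilt},
\(J_C((1+\tau)X)=J_C(X)+Kf(1+\tau)-\tau\sum_jt_jX_{jj}\). In both cases
\eqref{eq:D} yields
\begin{equation}
 \limsup_d\frac{\KL(P'\|P)}d
 \le r+Kf(1+\tau)-\tau\sum_j\xi_jt_jX_{jj}<r              \label{eq:KL}
\end{equation}
for small \(\tau\), because \(f(1+\tau)\le\tau^2/2\) and some \(t_j>0\).

The code fails under \(P'\). To see this, put
\(v_j=w_j+(1+\tau)g_j\xi_j^2\), so that \(v_j/w_j\le e^{z_j+\tau}\) by
\eqref{eq:stat}. Obtain \(P''\) from \(P'\) by replacing the outputs
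with \(\CN(0,v_j\Id_L)\) vectors independent of everything else. Then
\[
 \log\frac{\mathrm dP'}{\mathrm dP''}
 =\sum_j\left[L\log\frac{v_j}{w_j}+\frac{\|y_j\|^2}{v_j}
                     -\frac{\|N_j'\|^2}{w_j}\right].
\]
Under \(P'\), Chebyshev's inequality gives \(A_j\to(1+\tau)X_{jj}\),
\(\|N_j'\|^2/L\to w_j\) and \(x_j^*N_j'/L\to0\) in probability. Thus
\(\|y_j\|^2/L\le v_j+o(1)\) in probability, and the likelihood ratio is
at most \(e^{KL(\bar z+2\tau)}\) with probability tending to one. Under
\(P''\) decoding is correct with probability at most \(1/M\). Therefore
\[
 P'(\text{correct})\le o(1)+e^{KL(\bar z+2\tau)}/M\longrightarrow0.
\]
Data processing on the error event gives
\(P'(\text{error})\log(1/P_e)\le\KL(P'\|P)+\log2\). By \eqref{eq:KL} the
error exponent is below \(r\), a contradiction.
\end{proof}

\subsection{Passing to the total energy constraint}
The two propositions show that \(\varphi(q)\) is the optimal rate under
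the block limits \(p\) whenever \(q=\sigma p\) is matched. This proves
the first assertion of Theorem~\ref{thm:exact}.

Assume \eqref{eq:thr} and take any codes satisfying \eqref{eq:op}. Sort
the codewords by rounding each \(\|x_j\|^2/L\) up to a multiple of
\(1/d\), and retain the largest of the at most \((Kd+1)^K\) classes.
This divides \(M\) and multiplies \(P_e\) by at most that polynomial, so
\eqref{eq:op} still holds. Along a subsequence the rounded vector
converges to a vector dominated by some \(p\in\Pc\).
Lemma~\ref{lem:exist} supplies a matched multiple \(q\) of \(p\), and
Proposition~\ref{prop:conv} gives \(R\le\varphi(q)\). The matched
vectors form a compact set and \(\varphi\) is continuous. Together with
Proposition~\ref{prop:ach}, this proves
\begin{equation}
 \mathcal C_{(L_d)}(r)
   =\max_{q\ \mathrm{admissible}}\ \min_{z\in Z}\Phi(q,z),
                                                          \label{eq:main}
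\end{equation}
with the maximum attained at a matched vector. For finite \(\lambda\)
this value is \(\max_pG_\lambda(p)\), which completes the proof of
Theorem~\ref{thm:exact}.

\section{Water-filling in long blocks}\label{sec:long}
Write \(S(p,X)=K^{-1}\sum_j\log(1+\rho p_jX_{jj})\). At \(\epsilon=0\),
formula \eqref{eq:main} becomes a game with this payoff.

\begin{theorem}[Long blocks; {\cite[Th.~III.1]{XZ}}]\label{thm:long}
If \(\lambda=\infty\), the optimal rate under the block limits \(p\) is
\(\min_{X\in\Ec_r}S(p,X)\), and \(\mathcal C_{(L_d)}(r)\) equals
\[
 R_\infty(r)=\max_{p\in\Pc}\min_{X\in\Ec_r}S(p,X)
            =\min_{X\in\Ec_r}\max_{p\in\Pc}S(p,X).
\]
The game has exactly one saddle pair \((p^*,X^*)\). It satisfies
\(J_C(X^*)=r\) and, for some \(\mu,\gamma>0\),
\begin{equation}
 p_j^*=\Bigl(\mu-\frac1{\rho X^*_{jj}}\Bigr)_+,\qquad
 (X^*)^{-1}=C^{-1}+\frac1{K\gamma}
   \diag\Bigl(\frac{\rho p_j^*}{1+\rho p_j^*X^*_{jj}}\Bigr).
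                                                          \label{eq:water}
\end{equation}
\end{theorem}
\begin{proof}
Fix \(p\), a matched multiple \(q\), and the matrix \(X=X_t\) at
\(z(q)\). By \eqref{eq:stat} and \eqref{eq:D}, \(\beta_j=1/(1+g_j)\),
\(\varphi(q)=S(p,X)\) and \(J_C(X)=r\). Given \(Y\in\Ec_r\), put
\(z_j'=\log(1+\rho p_jY_{jj})\), with corresponding \(\beta',t'\). Then
\(\sigma(1-\beta_j')=t_j'Y_{jj}\), so \eqref{eq:tilt} gives
\(H_0(q,z')=J_C(Y)-J_{X_{t'}}(Y)\le r\). Hence
\[
 S(p,Y)\ge\Phi(q,z')\ge\varphi(q)=S(p,X).
\]
Equality requires \(Y=X_{t'}\) and \(z'=z(q)\), and so \(Y=X\). Thus
\(X\) is the unique minimizer of \(S(p,\cdot)\) on \(\Ec_r\). This
proves the assertion about block limits.

Let \(q^*=\sigma^*p^*\) be a matched maximizer in \eqref{eq:main}, with
\(z^*=z(q^*)\), matrix \(X^*\) and \(\gamma=1/(K\sigma^*)\). The
equation \(X^*=X_t\) is the second part of \eqref{eq:water}. Every
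nonzero \(q\ge0\) is admissible. For \(q_\tau=q^*+\tau(q-q^*)\) and
\(0<\tau<1\),
\[
 \Phi(q_\tau,z(q_\tau))\le\varphi(q^*)\le\Phi(q^*,z(q_\tau)).
\]
As in Danskin's envelope argument \cite{Danskin}, divide the difference
of the outer terms by \(\tau\) and let \(\tau\downarrow0\). Since
\(z(q_\tau)\to z^*\) and \(H_0(q^*,z^*)=r\), we obtain
\begin{equation}
 \nabla_qH_0(q^*,z^*)\cdot(q-q^*)\le0.                    \label{eq:first}
\end{equation}
The \(j\)th coordinate of this gradient is
\[
 \frac{\rho X^*_{jj}}{1+\rho p_j^*X^*_{jj}}-\frac1\mu,
 \qquad\text{where }\ \frac1\mu=\frac1K\sum_i(1-e^{-z_i^*})>0.
\]
By \eqref{eq:first} it is nonpositive, and it is zero when \(p_j^*>0\).
This is the first part of \eqref{eq:water}. It is also the condition for
\(p^*\) to maximize the strictly concave function \(S(\cdot,X^*)\) on
\(\Pc\). Hence \((p^*,X^*)\) is a saddle pair of value \(\varphi(q^*)\).
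If \((p',X')\) is a saddle pair, so are \((p^*,X')\) and \((p',X^*)\).
The best responses to \(p^*\) and \(X^*\) are unique, so \(X'=X^*\) and
\(p'=p^*\).
\end{proof}

\section{Where does the dispersion come from?}\label{sec:loss}
Keep \(q^*,z^*,\gamma\) from the preceding proof. The mean Gaussian
dispersion \cite{PPV} at the adverse gains is
\[
 \overline V=\frac1K\sum_j\bigl[1-(1+\rho p_j^*X^*_{jj})^{-2}\bigr]
            =\frac1K\sum_j(1-e^{-2z_j^*})>0.
\]
The same quantity occurs in the integral in \eqref{eq:H}, since
\begin{equation}
 \int_\beta^1\frac{\sigma\,\mathrm db}{1-\epsilon\sigma b}
 =\sigma(1-\beta)+\frac{\epsilon\sigma^2}2(1-\beta^2)+O(\epsilon^2).
                                                          \label{eq:series}
\end{equation}

\begin{theorem}[Rate loss; {\cite[Th.~IV.1]{XZ}}]\label{thm:loss}
We have \(R_\infty'(r)=-\gamma\). Every finite \(\lambda>0\) gives
\(\mathcal C_{(L_d)}(r)<R_\infty(r)\), and as \(\lambda\to\infty\),
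\begin{equation}
 \mathcal C_{(L_d)}(r)=R_\infty(r)
      -\frac{\overline V}{2K\gamma\lambda}+O(\lambda^{-2}).
                                                          \label{eq:loss}
\end{equation}
The implied constant depends only on \(C,K,\rho,r\), and not on the
sequence \((L_d)\).
\end{theorem}
\begin{proof}
We vary the ratio and the target exponent together. Write
\(\Phi_{\epsilon,r'}\) for \eqref{eq:Phi} at exponent \(r'\), and put
\(\eta=\epsilon+|r'-r|\). Let \(Q\) be the compact convex set of
\(q\ge0\) with \(r/(2\rho K)\le\sigma\le2\sigma_r\). For small \(\eta\),
condition \eqref{eq:thr} holds at \(r'\) and every vector in \(Q\) is
admissible. By Lemma~\ref{lem:exist}, \(Q\) then contains all matched
vectors. So by \eqref{eq:main} the optimal rate is
\[
 R(\epsilon,r')=\max_{q\in Q}\min_{z\in Z}\Phi_{\epsilon,r'}(q,z).
\]

The second derivative of \(\ell\) in a direction \(\delta\ne0\) is
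\(-\tr[(X_t\diag\delta)^2]<0\). The other term of \(H_0(\cdot,z^*)\) is
linear in \(q\), so \(H_0(\cdot,z^*)\) is strongly concave on \(Q\). By
\eqref{eq:first} its maximum is \(r\), attained at \(q^*\). Also
\(\Gamma\) has a positive lower bound on \(Q\). These facts and
Lemma~\ref{lem:min} give \(\kappa>0\) such that, on \(Q\times Z\),
\[
 \Phi_{0,r}(q,z^*)+\kappa\|q-q^*\|^2\le R_\infty(r)
 \le\Phi_{0,r}(q^*,z)-\kappa\|z-z^*\|^2.
\]
The difference \(\Delta=\Phi_{\epsilon,r'}-\Phi_{0,r}\) is smooth in all
its variables and vanishes at \(\eta=0\). It is therefore
\(B\eta\)-Lipschitz on \(Q\times Z\) for some constant \(B\). Bound
\(R(\epsilon,r')\) above by choosing \(z=z^*\) and below by choosing
\(q=q^*\). This gives
\[
 |R(\epsilon,r')-R_\infty(r)-\Delta(q^*,z^*)|
 \le\max_{a\ge0}(B\eta a-\kappa a^2)=\frac{B^2\eta^2}{4\kappa}.
\]
At \(q^*\) we have \(\sigma=1/(K\gamma)\) and
\(\Gamma=\gamma-\epsilon/K\). By \eqref{eq:series},
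\[
 \Delta(q^*,z^*)=\Bigl(\gamma-\frac\epsilon K\Bigr)
   \Bigl(r-r'-\frac{\epsilon\overline V}{2K\gamma^2}+O(\epsilon^2)\Bigr).
\]
Taking \(\epsilon=0\) gives the slope, and taking \(r'=r\) gives
\eqref{eq:loss}.

Finally let \(\lambda\) be any finite ratio. A code of block length
\(L\) can be used \(k\) times, with independent messages, inside blocks
of length \(kL\). This preserves the rate and the energy constraint, and
multiplies the error by at most \(k\). Thus
\(\mathcal C_{(L_d)}(r)\le\mathcal C_{(kL_d)}(r)\). For a large fixed
\(k\), the right side is below \(R_\infty(r)\) by \eqref{eq:loss}.
\end{proof}

\section{Conclusion}
The bound \eqref{eq:cdf} on the decoding angles accounts for fading and
noise at once. It leads to the formula \eqref{eq:main}, whose
stationarity conditions give the matching equations and water-filling.
The derivatives of that formula at infinite ratio give the slope of the
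outage rate and the dispersion loss. The restriction \(s\le1\) comes
from the power applied to the union bound. At shorter ratios, where the
matching equations need not have such a solution, the argument does not
determine the exact rate, which is also left open in \cite{XZ}.

\end{document}
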